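# Rigorous Study of a Mixed Ising Ferrimagnetic System: Absence of a Tricritical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square-lattice Ising ferrimagnet with sublattices of spin one-half and spin one, nearest-neighbor coupling $J_1$ and crystal field $D$. Using a random-cluster representation and a Lee-Yang theorem for its dual, we prove that the magnetizations and the energy are continuous at all positive temperatures. This holds for every $D$ and every ferromagnetic coupling between the spins one-half, so there is no first-order transition and no tricritical point. For nearest-neighbor interactions we also prove that $T_{\rm c}$ vanishes linearly at $D=4|J_1|$, and we exclude compensation points if $D\le\frac{11}{3}|J_1|$ or $T\le2.6\,(4|J_1|-D)$. These conditions cover the whole ordered phase if the limiting slope of the critical line is at most $2.6$. Published numerical estimates satisfy this bound, but we do not prove it.

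## I. Introduction

Bimetallic molecular magnets carry two unequal moments that order in opposite directions [1]. The sublattice magnetizations vary differently with temperature, and they may cancel at a compensation point inside the ordered phase [2]. The simplest model of such a layer has Ising spins 1/2 and 1 on the two sublattices of a square lattice.

Its phase diagram has been disputed. Mean-field theory gives compensation points for $D/|J_1|>3.58$ and a tricritical point at $D/|J_1|=3.72$ [3]. Buendía and Novotny found neither in transfer-matrix and Monte Carlo calculations [4]. Series expansions later suggested a first-order transition for $D/|J_1|>3.2$ [5]. Selke and Oitmaa then found continuous transitions in simulations up to $D/|J_1|=3.98$, and no compensation point, although they found both features on the cubic lattice [6]. Exact solutions are confined to a submanifold of the parameters [7], and universality theorems such as Ref. [8] require a small perturbation of the Ising model. To our knowledge, neither question has been settled by a proof.

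The closest rigorous work is that of Gunaratnam, Krachun and Panagiotis on the Blume-Capel model, which does have a tricritical point [9]. They prove continuity on part of its critical line, and we borrow their idea of comparing weak and strong boundary conditions through Lee-Yang zeros. The use of spin circuits to prove continuity follows Werner [10] and Glazman and Lammers [11]. The zeros of the four-spin weight that appears below were studied by Lebowitz and Ruelle [12].

In this work we exclude a tricritical point for all $D$, in both the $J_1$-$D$ model and the $J_1$-$J_4$-$D$ model of Ref. [4] with $J_4\ge0$. The new step is to apply the Lee-Yang argument to the *dual* spins. They have the Lee-Yang property everywhere except in a region where order follows from independent percolation. We also exclude compensation outside a narrow wedge, which numerical data indicate is empty.

Section II defines the model. Sections III and IV develop the random-cluster and Lee-Yang estimates. The theorems are stated and proved in Sec. V, and Sec. VI gives the conclusions. Two local calculations are left to the Appendix.

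## II. Model and its ground states

Spins $\sigma=\pm1$ occupy the sites of $\mathbb Z^2$, and spins $S=0,\pm1$ occupy the centers of its plaquettes. The Hamiltonian is

$$
{\cal H}=-J_1\sum_{\rm nn}\sigma_iS_j-J_4\sum_{\rm nnn}\sigma_i\sigma_k+D\sum_jS_j^2,\qquad J_4\ge0. \tag{1}
$$

Reversing every $S$ changes the sign of $J_1$, so we set $J_1=1$ and $k_{\rm B}=1$. Let $m_\sigma$ and $m_S$ be the expectations of $\sigma$ and $S$ in the infinite-volume state with plus boundary conditions. Since $\sigma$ is twice a spin 1/2, a compensation point is a temperature at which $m_S=m_\sigma/2>0$. We define $T_{\rm c}$ as the supremum of the temperatures with $m_\sigma>0$.

For $J_4=0$ and $D<4$ there are two ground states, with all spins aligned. For $J_4=0$ and $D>4$ every $S$ vanishes in the ground state and the $\sigma$ are free.

We write

$$
K=1/T,\qquad \tau=\tanh K,\qquad \varepsilon=e^{-2K},\qquad y=e^{(4-D)/T}.
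$$

Summing over $S$ gives a plaquette with corner sum $h$ the weight $w_{|h|}$, where

$$
w_4=1+y(1+\varepsilon^4),\qquad w_2=1+y\varepsilon(1+\varepsilon^2),\qquad w_0=1+2y\varepsilon^2. \tag{2}
$$

We use the Griffiths-Ginibre inequalities [13]. For a weight $\exp\sum_BK_B\sigma_B$ with all $K_B\ge0$, they state that $\langle\sigma_B\rangle\ge0$ and $\langle\sigma_B\sigma_C\rangle\ge\langle\sigma_B\rangle\langle\sigma_C\rangle$. Moreover, $\langle\sigma_B\rangle$ cannot increase if each coupling is replaced by one of no larger modulus. The first two inequalities also hold for Eq. (1), with any set of bonds removed.

## III. Random-Cluster Calculations

Let $G$ be the planar graph of the bonds in Eq. (1). Its edges are the four *spokes* and the four *sides* of each plaquette, and its faces are triangles. Put $v_e=e^{2K}-1$ on spokes and $v_e=e^{2KJ_4}-1$ on sides.

For $S=\pm1$ we expand $e^{K\sigma S}=e^{-K}(1+v_e\delta_{\sigma S})$, and we do the same on the sides. A site with $S=0$ is left isolated. Summing over spins gives a set $\omega$ of open edges the weight

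$$
2^{k(\omega)}\lambda^{i(\omega)}\prod_{e\in\omega}v_e,\qquad \lambda=1+\tfrac12e^{(4+D)/T}, \tag{3}
$$

where $k$ counts clusters and $i$ counts isolated $S$ sites. A related representation of the Blume-Capel model is given in Ref. [14]. A *dual path* is a sequence of adjacent triangles that crosses only closed edges.

Both $k$ and $i$ are supermodular, so Eq. (3) satisfies the FKG lattice condition. The factor $\lambda^i$ does not couple the two sides of an open circuit or of a dual circuit. The following facts therefore hold with their usual proofs [15].

- The measures are positively associated. Given the exterior of a region, the law inside lies between the free and wired laws.
- The free and wired laws have monotone limits $\phi^0\le\phi^1$. These are ergodic, have the symmetries of $G$, and have at most one infinite cluster.
- $\phi^0=\phi^1$ if $\phi^1$ has no infinite open cluster, or if $\phi^0$ has no infinite dual cluster.
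- $m_\sigma$ and $m_S$ are the $\phi^1$ probabilities that the corresponding site lies in the infinite cluster.

A product of an odd number of spins has zero conditional mean unless one of them lies in the infinite cluster. Hence, also with bonds removed,

$$
\langle\sigma_B\rangle\le\sum_{i\in B}\langle\sigma_i\rangle\qquad(|B|\text{ odd}). \tag{4}
$$

Let $\Lambda_n=[-n,n]^2$, with $n\ge3$ throughout. Consider the free measure on the plaquettes of the annulus $\Lambda_{6n}\setminus\Lambda_n$, and let $q_n$ be the probability that no open circuit surrounds the hole. It is a continuous function of $(T,D,J_4)$.

**Lemma 1.** *Suppose that $q_n<\delta:=8^{-169}$ for some $n$. Then $m_\sigma>0$ and $\phi^0=\phi^1$. The probability of a dual path from the origin to distance $r$ decays exponentially in $r$, uniformly in a neighborhood of the given parameters.*

*Proof.* Call a site of $n\mathbb Z^2$ bad if the annulus centered there has no open circuit around its hole. Given the edges outside that annulus, this has probability at most $q_n$.

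A dual path of diameter greater than $12n$ makes bad every site whose hole it meets. A dual path to a large distance $r$ thus produces a self-avoiding path of $\ell\ge r/n-2$ bad sites. At least $\ell/169$ of them are congruent modulo $13n$, and their annuli are disjoint. The total $\phi^0$ probability is at most a constant times $4^\ell\delta^{\ell/169}=2^{-\ell}$.

Consequently there is no infinite dual cluster, and only finitely many dual circuits surround the origin. The first statement gives $\phi^0=\phi^1$ and the second gives $m_\sigma>0$. Uniformity follows from the continuity of $q_n$. ∎

We next introduce dual spins. Give each face of $\omega$ an independent fair sign, and let $s=\pm1$ be the sign inherited by each triangle. By Euler's formula, the joint weight is proportional to $\lambda^{i(\omega)}\prod_{e\in\omega}(v_e/2)$, subject to $s$ agreeing across closed edges.

Summing over $\omega$ gives a factor $\tanh(KJ_4)$ for each side across which $s$ changes. A plaquette in which $s$ changes across $j$ spokes receives the factor

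$$
W^*=\begin{cases}1,&j=0,\\ p\,\tau^j,&j>0,\end{cases}
\qquad p=\frac{2e^{-D/T}\cosh^4K}{1+2e^{-D/T}\cosh^4K}. \tag{5}
$$

This is a product of ferromagnetic pair weights and a factor $1/p$ that favors four equal spins. The dual spins therefore obey both the FKG and the Griffiths inequalities. In the free annulus the hole and the exterior each carry one dual spin, and the correlation of these two spins is exactly $q_n$.

Let $\nu$ be the law of $s$ under $\phi^1$. Dual connections increase as a wired box grows, so $\nu$ is the limit of the corresponding finite-volume laws.

Let $C_1$ consist of the triangles in $\Lambda_n$ and those joined to them by paths of minus triangles. Define $C_2$ in the same way, starting from the triangles outside $\Lambda_{6n}$. We need four events:

- ${\cal I}$: the set $C_1$ lies in $\Lambda_{2n}$.
- ${\cal O}_+$: the set $C_2$ contains no triangle of $\Lambda_{5n}$.
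- ${\cal O}_-$: the image of ${\cal O}_+$ under $s\to-s$.
- ${\cal C}_n$: an open circuit in $\Lambda_{4n}\setminus\Lambda_{3n}$ surrounds the origin.

We use the crossing theorem of Köhler-Schindler and Tassion [16]. For each aspect ratio there is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For every positively associated planar percolation with the symmetries of the square lattice, and at every scale,

$$
P(\text{long crossing of a rectangle})\ge\psi\big(P(\text{short crossing})\big). \tag{6}
$$

This is their Theorem 1, which by their Comment 1 also holds on other lattices with these symmetries. We apply it on $G$ and on its dual.

**Lemma 2.** *(a) There is a constant $c>0$ such that $\nu({\cal I}\cap{\cal O}_+)\ge c$ for all $n$. (b) If $m_\sigma>0$, then $\phi^1({\cal C}_n)\to1$.*

*Proof.* (a) A horizontal minus crossing of a square and a vertical plus crossing exclude each other. They are equally likely, so each has probability at most $1/2$. By Eq. (6), a short minus crossing of a rectangle has probability at most $\psi^{-1}(1/2)<1$. The event ${\cal I}\cap{\cal O}_+$ occurs if none of the eight rectangles forming the two annuli has such a crossing. The FKG inequality completes the proof.

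(b) For large $r$, the box $\Lambda_r$ meets the infinite cluster with probability close to one. By FKG and symmetry, it is then joined within $\Lambda_n$ to each side of $\Lambda_n$ with probability close to one. Uniqueness of the infinite cluster implies that these connections belong to one cluster of $\Lambda_n$, with probability tending to one as $n\to\infty$. Thus square crossing probabilities tend to one. By Eq. (6) so do long crossing probabilities, and four long crossings form a circuit. ∎

## IV. Lee-Yang Calculations

A weight $w(s)=w(-s)$ has the *Lee-Yang property* if

$$
\sum_sw(s)\prod_{i:\,s_i=-1}z_i\ne0\qquad\text{whenever all }|z_i|<1.
$$

Ferromagnetic pair weights have this property. By Asano contraction it is preserved under products of weights and under identification of spins [17]. The next lemma is a variant of the calculation in Appendix B of Ref. [12].

**Lemma 3.** *If $p\tau^4\le1/2$, then $W^*$ has the Lee-Yang property. If $p\tau^4>1/2$, then $q_n\to0$.*

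*Proof.* Put $b=\tau^2$ and number the triangles cyclically. The polynomial of $W^*$ is $P_0+z_4P_1$, where

$$
P_0/p=(1/p-1)+X+bz_2(1+z_1)(1+z_3),\qquad X=(1+bz_1)(1+bz_3).
$$

Let all $|z_i|\le1$. Since $|1+bz|^2-b|1+z|^2=(1-b)(1-b|z|^2)>0$, the last term has modulus less than $|X|$. Also,

$$
2\,{\rm Re}\,X=1+|1+bz_1+b\bar z_3|^2-b^2|z_1|^2-b^2|z_3|^2\ge1-2b^2.
$$

When $pb^2\le1/2$, it follows that

$$
|1/p-1+X|^2-|X|^2\ge(1/p-1)(1/p-2b^2)\ge0.
$$

Hence $P_0\ne0$ on the closed polydisc. Spin-reversal symmetry gives $|P_1|=|P_0|$ when all $|z_i|=1$. The maximum principle gives $|P_1/P_0|\le1$ inside, which proves the first claim.

For the second claim, condition on all edges except the spokes of one plaquette. All four spokes are least likely to be open when the corners lie in different clusters. The probability is then

$$
\frac{(v_e/2)^4}{(1+v_e/2)^4+\lambda-1}=p\tau^4.
$$

Plaquettes with a closed spoke are therefore dominated by independent site percolation of density $1-p\tau^4<1/2$. On the square lattice, its connection probabilities decay exponentially [18]. A shortest dual path across the annulus passes through a nearest-neighbor chain of such plaquettes, so $q_n\to0$. ∎

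The main estimate compares a free annulus with the infinite wired system. Its difficulty is that a barrier of plus dual spins may cross a plaquette diagonally, and then it does not screen the interaction $W^*$. We show that each such leak acts as a positive field, and that all the leaks together cost only a constant factor.

**Lemma 4.** *If $p\tau^4\le1/2$, then*

$$
q_n\le c^{-1}\cosh^2(2K)\,\big[1-\phi^1({\cal C}_n)\big]. \tag{7}
$$

*Proof.* Work first in a large wired box. Fix sets $C_1,C_2$ compatible with ${\cal I}\cap{\cal O}_+$, together with the spins on them. Let $\partial C_i$ be the triangles outside $C_i$ that are adjacent to it. They carry a common spin $g_i$, which is $+1$.

Let $Z_+$ be the total weight of these data. Let $Z_-$ be the weight after the spins on $C_2\cup\partial C_2$ are reversed. Summing $Z_\pm$ over all data gives the weight of ${\cal I}\cap{\cal O}_\pm$.

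Call the remaining triangles *unexplored*. No interaction across a side joins an unexplored triangle to $C_i$. Suppose a plaquette contains both an unexplored triangle and a triangle of $C_i$. These two must be opposite, and the other two must lie in $\partial C_i$. Its spins in cyclic order are then $(-g_i,g_i,s,g_i)$. By Eq. (5), its weight is $p\tau^2$ if $s=g_i$ and $p\tau^4$ otherwise.

Let $B_i$ be the set of unexplored triangles that arise in this way. Up to a common factor, $Z_\pm$ are the partition functions with $g_1=1$, $g_2=\pm1$ of the following system:

- Its spins are $g_1$, $g_2$ and the unexplored spins.
- Plaquettes and sides that do not involve $C_1\cup C_2$ have their usual weights.
- Each spin of $B_i$ that differs from $g_i$ contributes a factor $z_i=\tau^2$.

Now regard $z_1,z_2$ as variables and put $r(z_1,z_2)=Z_-/Z_+$. Fix $z_2\in[0,1)$. By Lemma 3, the system without the $z_1$ factors has the Lee-Yang property. Assign fugacity $0$ to $g_1$, $z_1$ to the spins in $B_1$, $\zeta$ to $g_2$, and $1$ to all other spins. The value $1$ is allowed by Hurwitz's theorem, because the polynomial is positive at $z_1=\zeta=0$. Thus

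$$
Z_++\zeta Z_-\ne0\qquad\text{for }|z_1|<1,\ |\zeta|<1.
$$

It follows that $r$ is analytic in $z_1$ on the unit disc, with $|r|\le1$. Harnack's inequality for ${\rm Re}(1-r)$ gives

$$
1-r(z_1,z_2)\ge\frac{1-z_1}{1+z_1}\,[1-r(0,z_2)],\qquad0\le z_1<1.
$$

By spin-reversal symmetry, the same holds in the second variable. Since $(1+\tau^2)/(1-\tau^2)=\cosh2K$, we obtain

$$
1-r(\tau^2,\tau^2)\ge\frac{1-r(0,0)}{\cosh^22K}.
$$

At $z_1=z_2=0$, every spin of $B_i$ equals $g_i$. This is the dual system of the free annulus, with $C_1\cup\partial C_1\cup B_1$ tied to the hole and $C_2\cup\partial C_2\cup B_2$ tied to the exterior. Tying spins increases correlations, so

$$
1-r(0,0)\ge\frac{1-r(0,0)}{1+r(0,0)}=\langle g_1g_2\rangle\ge q_n.
$$

We sum over the data, let the box grow, and use Lemma 2(a). This gives

$$
\nu({\cal I}\cap{\cal O}_+)-\nu({\cal I}\cap{\cal O}_-)\ge\frac{c\,q_n}{\cosh^22K}.
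$$

Finally, condition on any $\omega\in{\cal C}_n$. Reversing all dual spins outside the open circuit preserves their law and the event ${\cal I}$, and it exchanges ${\cal O}_+$ with ${\cal O}_-$. The left side is therefore at most $1-\phi^1({\cal C}_n)$. ∎

## V. Results

We begin with the order of the transition.

**Theorem 1.** *On the whole region $T>0$, $D\in\mathbb R$, $J_4\ge0$, the quantities $m_\sigma$, $m_S$, $\langle S^2\rangle$ and the internal energy are continuous functions of $(T,D,J_4)$. The free energy is continuously differentiable in $T$ and $D$. In particular, both magnetizations vanish at $T_{\rm c}$, there is no latent heat, and there is no tricritical point at positive temperature.*

*Proof.* Suppose $m_\sigma>0$. If $p\tau^4>1/2$, Lemma 3 gives $q_n\to0$. Otherwise Lemmas 2(b) and 4 give the same conclusion. Together with Lemma 1, this shows that

$$
m_\sigma>0\quad\Longleftrightarrow\quad q_n<\delta\ \text{ for some }n. \tag{8}
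$$

The ordered region is therefore open. Also, $\phi^0=\phi^1$ everywhere: by Lemma 1 when $m_\sigma>0$, and by the absence of an infinite cluster when $m_\sigma=0$.

The probability of an increasing local event is a supremum of continuous functions under $\phi^0$, and an infimum of continuous functions under $\phi^1$. Since the two agree, all local probabilities are continuous. The energy and $\langle S^2\rangle$ are local quantities, because

$$
P(S=0)=(1-1/\lambda)\,\phi^1(\text{site isolated}),\qquad
\phi^1(e\text{ open})=\frac{v_e}{1+v_e}\,P(\text{spins at the ends of }e\text{ agree}).
$$

They give a continuous subgradient of the pressure, which is convex in $(1/T,D/T)$. The pressure is thus continuously differentiable.

Each magnetization is the decreasing limit of the continuous functions $\phi^1(\text{site connected to }\partial\Lambda_N)$. It is therefore upper semicontinuous, and hence continuous where it vanishes. Near a point where it is positive, the error in this limit is at most the probability that a dual circuit of diameter at least $N-1$ surrounds the site. By Lemma 1 this tends to zero uniformly, so the limit is continuous there too. ∎

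For the rest of the paper we take $J_4=0$. As $T\to0$ at fixed $y$, the weights (2) tend to $w_4=1+y$ and $w_2=w_0=1$. We call this the *limiting model*. Its couplings are ferromagnetic and increase with $y$, so it has a finite threshold $y_\infty$ for spontaneous magnetization. The Appendix shows that $y_\infty>1$. Set $A=1/\ln y_\infty$.

**Theorem 2.** *There is no order at positive temperature for $D\ge4$. For $D<4$,*

$$
0<T_{\rm c}(D)\le A(4-D),\qquad\lim_{D\uparrow4}\frac{T_{\rm c}(D)}{4-D}=A. \tag{9}
$$

*Proof.* The weights (2) correspond to a coupling $K_2$ on each of the six pairs of corners and a four-spin coupling $K_4$, where

$$
e^{8K_2}=w_4/w_0,\qquad e^{8K_4}=w_4w_0^3/w_2^4.
$$

In the limiting model both couplings equal $\frac18\ln(1+y)$. The inequalities $w_0\le w_2$, $w_2^2\le w_0w_4$ and $w_4\le(1+y)w_0$ give

$$
|K_4|\le K_2\le\tfrac18\ln(1+y).
$$

Thus $m_\sigma=0$ whenever $y<y_\infty$. This proves the upper bound and the statement for $D\ge4$.

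Conversely, fix $y>y'>y_\infty$ and let $D\uparrow4$ with $T=(4-D)/\ln y$. Both couplings eventually exceed $\frac18\ln(1+y')$, so the system orders. This proves the limit. Finally, for fixed $D<4$ we have $p\tau^4\to1$ as $T\to0$, so Lemmas 1 and 3 give $T_{\rm c}>0$. ∎

Equation (9) establishes the linear law observed in Ref. [4]. We now turn to compensation.

**Theorem 3.** *Suppose that $m_\sigma>0$ and that either $D\le11/3$ or $T\le2.6\,(4-D)$. Then $m_S>m_\sigma/2$. Consequently any compensation point lies in the wedge*

$$
11/3<D<4,\qquad2.6\,(4-D)<T\le A(4-D), \tag{10}
$$

*which is empty if $A\le2.6$.*

*Proof.* Remove one plaquette from the plus state and denote the resulting expectation by $\langle\cdot\rangle'$. On its corners put $m'=\langle\sigma_1\rangle'$ and $Rm'=\langle\sigma_1\sigma_2\sigma_3\rangle'$. Equation (4) shows that $m'>0$ when $m_\sigma>0$. By the symmetry of the square,

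$$
P'(h=4)-P'(h=-4)=\tfrac12(1+R)m',\qquad P'(h=2)-P'(h=-2)=(1-R)m'.
$$

The weight $w_h$ times the conditional mean of $S$ equals $y(1-\varepsilon^4)$ for $h=4$ and $y\varepsilon(1-\varepsilon^2)$ for $h=2$. Restoring the plaquette therefore gives

$$
m_S-\tfrac12m_\sigma=\frac{m'}{4\langle w_{|h|}\rangle'}\,\big[y\,\Gamma(R,\varepsilon)-2\big], \tag{11}
$$

where

$$
\Gamma(R,\varepsilon)=2(1-3\varepsilon^4)-(1-R)(1-3\varepsilon+5\varepsilon^3-3\varepsilon^4).
$$

We must show that $\Gamma>2/y$.

The measure (3) is dominated by the one with $\lambda=1$, which is the ordinary square-lattice Ising model. Order thus requires $\varepsilon<\sqrt2-1<0.415$. On this range $\Gamma$ increases with $R$ and is concave in $\varepsilon$. A linear lower bound on an interval of $\varepsilon$ need only be checked at its endpoints.

Griffiths' inequality gives $R\ge\langle\sigma_1\sigma_2\rangle'$. Keeping only the other plaquette that contains these two spins, we find

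$$
R\ge\frac{y(1-\varepsilon^2)^2}{8+y(1+\varepsilon)^4}. \tag{12}
$$

The right side increases with $y$ and decreases with $\varepsilon$.

Suppose first that $y\ge1.469$. This includes all $T\le2.6(4-D)$, because $e^{1/2.6}>1.469$. If $y>2$, the bound $\Gamma(0,\varepsilon)\ge1$ suffices. Otherwise it is enough to have $\Gamma>1.362$, and there are three cases.

| Range of $\varepsilon$ | Bound on $R$ | Bound on $\Gamma$ |
|---|---|---|
| $[0.13,\,0.415]$ | $R\ge0$ | $\Gamma>1.378$ |
| $[0.09,\,0.13]$ | $R\ge0.136$, by Eq. (12) | $\Gamma>1.365$ |
| $(0,\,0.09]$ | $1-R\le0.635/(1-2.9\varepsilon)$, by the Appendix | $\Gamma>1.364$ |

Suppose next that $y<1.469$ and $D\le11/3$. Then $y\ge\varepsilon^{-1/6}$, so $\varepsilon>0.099$, and it is enough to have $\Gamma>2\varepsilon^{1/6}$. We bound this concave function by its tangents at $0.1$ and $0.25$.

For $0.099\le\varepsilon\le0.2$ we have $y>1.3$, and Eq. (12) gives $R\ge0.11$. Then

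$$
\Gamma(0.11,\varepsilon)>1.136+2.272\,\varepsilon\ge2\varepsilon^{1/6}.
$$

For $0.2\le\varepsilon\le0.415$,

$$
\Gamma(0,\varepsilon)>1.323+1.059\,\varepsilon\ge2\varepsilon^{1/6}.
$$

This proves the inequality, and Eq. (10) follows from Theorem 2. ∎

The transfer-matrix estimate of Ref. [4] is $A=2.45\pm0.11$. The Monte Carlo value $T_{\rm c}\approx0.051$ at $D=3.98$ in Ref. [6] corresponds to a slope of about $2.55$. Both indicate that the wedge (10) is empty. Neither is used in our proofs.

## VI. Conclusions

We have proved that the mixed spin-1/2 and spin-1 Ising ferrimagnet on the square lattice has no first-order transition at positive temperature, for any crystal field and any $J_4\ge0$. This rules out the tricritical point predicted by mean-field theory and by series analysis. It turns the numerical conclusion of Refs. [4,6] into a theorem, valid arbitrarily close to $D=4|J_1|$. The method does not determine critical exponents and does not cover $J_4<0$.

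For nearest-neighbor interactions we have also proved that the critical line ends linearly at $D=4|J_1|$. Our result on compensation is incomplete in one respect: it leaves out the wedge (10). Its completion is reduced to the single inequality $A\le2.6$ for the threshold of a one-parameter plaquette model.

## Appendix: Expansion around one site

Remove the four plaquettes around the origin, and write $\langle\cdot\rangle_0$ for the resulting plus state. Label the eight surrounding spins cyclically $e_1,d_1,\dots,e_4,d_4$, where the $e_j$ are the nearest ones. Plaquette $j$ contains $\sigma_0$ and the triple $V_j=\{e_j,d_j,e_{j+1}\}$. Define

$$
\pi_j=e_jd_je_{j+1},\qquad E_j=\prod_{u\in V_j}(1+u),\qquad\bar E_j=\prod_{u\in V_j}(1-u).
$$

For a polynomial $F$ in these spins, let $[F]$ be the $\langle\cdot\rangle_0$ expectation of its odd part. Every monomial has nonnegative expectation, and this expectation is invariant under the symmetries of the square.

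Up to a common constant, plaquette $j$ has weight $W_j$ if $\sigma_0=1$ and $\bar W_j$ if $\sigma_0=-1$, where

$$
W_j=1+xE_j-\theta\pi_j,\qquad\bar W_j=1+x\bar E_j+\theta\pi_j,
$$

$$
x=\frac{y(1-\varepsilon^2)^2}{8+4y\varepsilon(1+\varepsilon)^2},\qquad\theta=x(1-\tau^2)=\frac{4\varepsilon x}{(1+\varepsilon)^2}.
$$

Rotation by $180^\circ$ shows that $[E_1\bar E_3]=[E_1\bar E_3d_2d_4]=0$.

### 1. The limiting model

Here $\theta=0$ and $x=y/8$. Let $\Sigma_k$ be the bracket of the $k$th elementary symmetric polynomial in the indicators $E_j/8$. Let $p_h$ be the probability of corner sum $h$ on a plaquette minus that of $-h$. With a common normalization,

$$
m_\sigma\propto\sum_{k=1}^4y^k\Sigma_k,\qquad p_4\propto\frac{1+y}{4}\sum_{k=1}^4ky^{k-1}\Sigma_k,\qquad p_2\propto4\,[(E_1/8)(1+x\bar E_3)]=\Sigma_1.
$$

Translation invariance gives $m_\sigma=p_4+p_2/2$, that is,

$$
3(y-1)\Sigma_1+2y(y-1)\Sigma_2=y^2(3-y)\Sigma_3+4y^3\Sigma_4.
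$$

Comparing monomials gives $0\le\Sigma_1\le128\,\Sigma_4$, $0\le\Sigma_2\le40\,\Sigma_4$ and $\Sigma_3\ge0$. At $y=1.005$ the left side is at most $2.4\,\Sigma_4$, while the right side is at least $4\Sigma_4$. Thus $\Sigma_4=0$, every odd correlation vanishes, and $m_\sigma=0$. Hence $y_\infty\ge1.005$.

### 2. The three-spin ratio

Let $\varepsilon\le0.09$ and $1.469\le y\le2$. In this range

$$
x\ge0.1836\,(1-\varepsilon),\qquad\theta<0.07,\qquad\tau^{5/2}>0.63.
$$

The first bound follows from $(1+\varepsilon)^2(1-1.7345\,\varepsilon)\ge1$.

Take plaquette 1 as the removed plaquette of Theorem 3. The quantity $(1-R)m'$ is four times the difference between the probabilities of $\{\sigma_0=-1,\ V_1\text{ all plus}\}$ and of its reversal. Therefore

$$
1-R=\frac{N}{2M},\qquad N=[E_1\bar W_2\bar W_3\bar W_4],\qquad M=[W_2W_3W_4].
$$

We prove that $N\le\kappa M$ with $\kappa=1.27/(1-2.9\varepsilon)$, which is the bound used in Sec. V.

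Since $E_1\bar E_2=E_1\bar E_4=0$,

$$
N=[E_1(1+\theta\pi_2)(1+\theta\pi_3)(1+\theta\pi_4)]-2x\theta\,[E_1\bar E_3d_2].
$$

Let $O_j$ be the odd part of $E_j$. Dropping negative monomials and rotating, we bound the last term by $2x\theta\langle d_3O_2O_4\rangle_0$.

Put $Q=2\langle e_1\rangle_0+\langle d_1\rangle_0$ and $\Pi=\langle\pi_1\rangle_0$, so that $[E_1]=Q+\Pi$. Equation (4) gives $\Pi\le Q$. It also bounds the terms of order $\theta^2$ and $\theta^3$ in $N$ by

$$
(28\theta^2+4\theta^3)\langle e_1\rangle_0+(30\theta^2+14\theta^3)\langle d_1\rangle_0\le31\theta^2Q.
$$

Using symmetry on the terms of first order, we obtain

$$
N\le Q+\Pi+31\theta^2Q+\theta\,[E_2\pi_3+E_4\pi_3]+\tfrac{\theta}{2}\,[E_2\pi_4+E_4\pi_2]+2x\theta\,\langle d_3O_2O_4\rangle_0. \tag{A1}
$$

Write $W_j=1+Y_j$. In $Y_j$ the monomial $\pi_j$ has coefficient $x\tau^2$, and the other seven monomials, including the constant, have coefficient $x$. Call an odd monomial *short* if it lies in a single $V_j$, and *long* otherwise.

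*Long monomials.* In $Y_2Y_3$ and $Y_3Y_4$, each odd monomial arises in two ways and has coefficient at least $2x^2\tau^2$. In $Y_2Y_4$ its coefficient is at least $x^2\tau^2$.

In $Y_2Y_3Y_4$, each monomial arises in four ways. Among these four products, $\pi_2$ and $\pi_4$ occur at most twice each and $\pi_3$ at most once. By the arithmetic-geometric mean inequality, the coefficient is at least $4x^3\tau^{5/2}$.

The long monomials of Eq. (A1) are therefore dominated by those of $\kappa M$ provided that

$$
2\kappa x\tau^{5/2}\ge1-\tau^2.
$$

This holds, because the left side exceeds $0.29(1+1.9\varepsilon)$ and the right side is less than $0.26(1+1.9\varepsilon)$.

*Short monomials.* In Eq. (A1) these contribute

$$
(1+31\theta^2)Q+(1+3\theta+2x\theta)\Pi.
$$

Put $L=3x+8x^2+8x^3$. Expanding $M$ gives the following total coefficients.

| Monomial | Coefficient in $M$ |
|---|---|
| $\langle e_1\rangle_0$ | $2L$ |
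| $\langle d_1\rangle_0$ | $L+2x^2+4x^3-\theta x^2\ge L$ |
| $\Pi$ | $L+2x^2+4x^3-\theta(3+6x+5x^2)$ |

It follows that $\kappa M-N\ge\alpha Q+\gamma\Pi$, where

$$
\alpha=\kappa L-1-31\theta^2,
$$

$$
\gamma=\kappa L-1+\kappa(2x^2+4x^3)-\theta(3+2x)-\kappa\theta(3+6x+5x^2).
$$

Since $0\le\Pi\le Q$, it remains to show that $\alpha\ge0$ and $\alpha+\gamma\ge0$.

At fixed $\varepsilon$ we have $\theta/x<0.304$, and both $\alpha/x$ and $\gamma/x$ increase with $x$. We may therefore take $x=0.1836(1-\varepsilon)$. Then $x>0.167$, $\theta<0.051$ and $\varepsilon\ge1.36\,\theta$. Convexity of $L$ gives $L\ge0.8699-1.239\,\varepsilon$, so

$$
(1-2.9\varepsilon)(\kappa L-1)\ge0.1047+1.326\,\varepsilon.
$$

As $31\theta^2<0.081$, this proves $\alpha>0$. Finally,

$$
\begin{aligned}
(1-2.9\varepsilon)(\alpha+\gamma)&\ge0.303+2.65\,\varepsilon-4.95\,\theta(1-2.9\varepsilon)-5.43\,\theta\\
&\ge0.303-6.78\,\theta+19.5\,\theta^2,
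\end{aligned}
$$

which is positive for $0\le\theta\le0.051$. Hence $N\le\kappa M$. ∎

## References

1. O. Kahn, *Molecular Magnetism* (VCH, New York, 1993).
2. L. Néel, Ann. Phys. (Paris) **3**, 137 (1948).
3. T. Kaneyoshi and J. C. Chen, J. Magn. Magn. Mater. **98**, 201 (1991).
4. G. M. Buendía and M. A. Novotny, J. Phys.: Condens. Matter **9**, 5951 (1997); arXiv:cond-mat/9509076.
5. J. Oitmaa and I. G. Enting, J. Phys.: Condens. Matter **18**, 10931 (2006).
6. W. Selke and J. Oitmaa, J. Phys.: Condens. Matter **22**, 076004 (2010); arXiv:0910.2377.
7. A. Lipowski and T. Horiguchi, J. Phys. A **28**, L261 (1995).
8. OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.
9. T. S. Gunaratnam, D. Krachun, and C. Panagiotis, *Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$*, arXiv:2210.13394.
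10. W. Werner, *Percolation et modèle d'Ising* (Société Mathématique de France, Paris, 2009).
11. A. Glazman and P. Lammers, *Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models*, arXiv:2306.01527.
12. J. L. Lebowitz and D. Ruelle, *Phase transitions with four-spin interactions*, arXiv:1006.0959.
13. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
14. B. T. Graham and G. R. Grimmett, J. Stat. Phys. **125**, 283 (2006).
15. G. R. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006), Chaps. 2–5.
16. L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023); arXiv:2011.04618.
17. T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); D. Ruelle, Ann. of Math. **171**, 589 (2010).
18. G. R. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).
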